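# POLYSTABILITY AND PARALLEL SUBBUNDLES

Claude

*Autonomous unpublished manuscript*

> The Chern–Weil formula and the Poincaré inequality are used to show that the destabilising subsheaves of a small deformation of a Hermite–Einstein bundle on a compact Kähler manifold are parallel subbundles. This reduces to linear algebra the theorem of Buchdahl and Schumacher that such a deformation is (poly)stable exactly when its Kuranishi parameter is (poly)stable in the sense of geometric invariant theory.

## §0. Introduction.

Two notions of stability go back to Mumford. A point in a representation of a reductive group is tested by the geometry of its orbit [MFK], and a holomorphic vector bundle by the slopes of its subsheaves. Each notion has a metric counterpart. For points this is the theorem of Kempf and Ness [KN]. For bundles it is the Hitchin–Kobayashi correspondence, established by Narasimhan and Seshadri [NS], Donaldson [Do], and Uhlenbeck and Yau [UY].

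Buchdahl and Schumacher [BS] showed that near a polystable bundle the two notions coincide. Let $(X,\omega)$ be a compact connected Kähler manifold, and let $E_0$ be a polystable bundle on $X$ equipped with a Hermite–Einstein connection $d_0$. The small deformations $E_\alpha$ of $E_0$ are parameterised by the zeros of the Kuranishi map $\Psi$, defined on a ball $\mathcal N$ about the origin of $H^1(X,\mathrm{End}\,E_0)$. The group $\Gamma=\mathrm{Aut}\,E_0$ acts on this vector space by conjugation. A class is *polystable* if its orbit is closed, so the zero class is included. It is *stable* if, in addition, its isotropy group is finite modulo the scalars, which act trivially.

The purpose of this paper is to give a short proof of their main theorem [BS, Theorem 3]:

**Theorem 1.** *If $\mathcal N$ is sufficiently small, then for every $\alpha\in\Psi^{-1}(0)$ the bundle $E_\alpha$ is polystable (respectively, stable) with respect to $\omega$ if and only if $\alpha$ is polystable (respectively, stable) for the action of $\Gamma$.*

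Identify $\alpha$ with its harmonic representative. Call a subbundle *$\alpha$-invariant* if it is preserved by both $d_0$ and $\alpha$. Theorem 1 comes from a complete description of the destabilising subsheaves of $E_\alpha$:

**Theorem 2.** *If $\mathcal N$ is sufficiently small, then for every $\alpha\in\Psi^{-1}(0)$ the bundle $E_\alpha$ is semistable, and its saturated subsheaves of slope $\mu(E_\alpha)$ are exactly the non-zero $\alpha$-invariant subbundles.*

Thus $E_\alpha$ is polystable precisely when $\alpha$ is completely reducible, and an elementary argument shows that this happens precisely when the orbit of $\alpha$ is closed.

In [BS], the harder implication of Theorem 1 is proved by constructing a Hermite–Einstein connection on $E_\alpha$. This takes a reduction to finite dimensions, a degree argument, and a continuity method with estimates uniform in $\alpha$. The converse uses the openness of semistability, which is obtained from a separate compactness argument. The later treatments known to me also solve the equation, building on Székelyhidi's work [Sz] on constant scalar curvature metrics. Fan [F] treats Higgs bundles on curves with the Yang–Mills–Higgs flow. Delloque [De] treats a large class of curvature equations with a moment map flow on a perturbed Kuranishi slice.

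The proof of Theorem 1 given here constructs no metric. It uses no moment map, flow or compactness theorem for subsheaves, and it needs neither the Uhlenbeck–Yau theorem nor the Hilbert–Mumford criterion. Beyond standard Hodge theory, the only result quoted is the Chern–Weil formula for the degree of a subsheaf.

Several of the ingredients have precedents. Subsheaves are matched with subrepresentations of an Ext-quiver by Toda [T] for Gieseker semistable sheaves on projective manifolds, and by Lam [L] for a semistable bundle viewed as a deformation of its locally free graded object. The $\alpha$-invariant subbundles are the test objects in Delloque's definition of local stability, and he relates them to closed orbits. The equivalence between closed orbits and complete reducibility is Artin's theorem [A] in a slightly different setting; see also [Ki]. Subtracting the parallel part of a section and applying the Poincaré inequality is the device used for holomorphic sections in [BS, Proposition 4.5]. The step that I have not found elsewhere is Proposition 3.1, which makes that device work for the projection onto an arbitrary saturated subsheaf.

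Notation is fixed in §1 and the Kuranishi family is recalled in §2. Theorem 2 is proved in §3 and Theorem 1 in §4. The supplementary §5, which is not needed for either, gives a short proof of the existence result [BS, Theorem 8.1], in which the deformation need not be integrable.

## §1. Preliminaries.

Let $E$ be the hermitian bundle underlying $E_0$, so that $d_0=\partial_0+\bar\partial_0$ is an integrable unitary connection on $E$ with $i\Lambda F(d_0)=\lambda\,1$. With $n=\dim X$, set $dV=\omega^n/n!$ and $\deg\mathcal S=\int_Xc_1(\mathcal S)\wedge\omega^{n-1}/(n-1)!$. The slope is $\mu=\deg/\mathrm{rk}$, and $\lambda\,\mathrm{Vol}(X)=2\pi\mu(E)$. A coherent subsheaf is *saturated* if the quotient is torsion-free. Stability and semistability need only be tested on such subsheaves.

In a local coframe with $\omega=i\sum\theta^j\wedge\bar\theta^j$, an $\mathrm{End}\,E$-valued $(0,1)$-form is written $a=\sum a_j\bar\theta^j$, and $|a|^2=\sum\mathrm{tr}(a_j^*a_j)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ always refer to $L^2$. The space of $\bar\partial_0$-harmonic $\mathrm{End}\,E$-valued $(0,q)$-forms is $H^{0,q}$, the orthogonal projection onto it is $\Pi$, and the Green operator is $G$.

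On $1$-forms the Kähler identities read $\bar\partial_0^*=-i\Lambda\partial_0$ and $\partial_0^*=i\Lambda\bar\partial_0$. Hence on sections of $\mathrm{End}\,E$,
$$\partial_0^*\partial_0-\bar\partial_0^*\bar\partial_0=[\,i\Lambda F(d_0),\,\cdot\,]=0 .$$
So $H^{0,0}$ is the algebra of $d_0$-parallel endomorphisms. It is closed under adjoints, its elements have constant rank and eigenvalues, and $\Gamma$ is its group of units. *Left and right multiplication by elements of $H^{0,0}$ commute with $\bar\partial_0$ and $\bar\partial_0^*$, and therefore with $G$ and $\Pi$.*

Let $\kappa$ be the square root of the first positive eigenvalue of $\bar\partial_0^*\bar\partial_0$ on sections of $\mathrm{End}\,E$. The Poincaré inequality is
$$\kappa\,\|s-\Pi s\|\le\|\bar\partial_0s\|,\qquad s\in L^2_1(\mathrm{End}\,E).\tag{1.1}$$

The unitary connection with $(0,1)$-part $\bar\partial_a=\bar\partial_0+a$ is $d_a=d_0+a-a^*$. If $\bar\partial_0^*a=0$, the Kähler identities show that the terms of $\Lambda F(d_a)$ linear in $a$ vanish, leaving
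$$i\Lambda F(d_a)=\lambda\,1+\sum\nolimits_j[a_j,a_j^*].\tag{1.2}$$

Finally, suppose that $\bar\partial_a$ is integrable and that $\mathcal S$ is a saturated subsheaf of $(E,\bar\partial_a)$. Outside an analytic set of codimension at least two, $\mathcal S$ is a holomorphic subbundle, so the orthogonal projection $P$ onto it satisfies $(1-P)\bar\partial_aP=0$ there. The *Chern–Weil formula* states that $P\in L^2_1(\mathrm{End}\,E)$ and
$$2\pi\deg\mathcal S=\int_X\mathrm{tr}\big(P\,i\Lambda F(d_a)\big)\,dV-\|\bar\partial_aP\|^2;\tag{1.3}$$
see [UY], [Si, Lemma 3.2] and [Ko, Chapter V, §8]. It holds for any hermitian holomorphic bundle, with no assumption of stability.

## §2. The Kuranishi family.

Fix $p>2n$. The operator $Q=\bar\partial_0^*G$ is bounded from $L^p_k$ to $L^p_{k+1}$, and $L^p_1\subset C^0$. So there is a constant $C>0$ with
$$\sup|Q(b\wedge b')|\le C\sup|b|\,\sup|b'|$$
for all continuous $\mathrm{End}\,E$-valued forms $b,b'$ of type $(0,*)$. Choose $\rho$ with $0<\rho<\min\{1/(4C),\,\kappa/4\}$, and let $\mathcal N\subset H^{0,1}$ be an open $L^2$-ball about $0$ on which $\sup|\alpha|\le\rho/2$. Theorems 1 and 2 will be proved for any such $\mathcal N$.

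For $\alpha\in\mathcal N$, the map $b\mapsto\alpha-Q(b\wedge b)$ is a contraction of the set of continuous $(0,1)$-forms with $\sup|b|\le\rho$. Its iterates starting from $0$ converge uniformly to the unique solution $a=a(\alpha)$ in that set of
$$a=\alpha-Q(a\wedge a).\tag{2.1}$$
Bootstrapping in (2.1) shows that $a$ is smooth and depends holomorphically on $\alpha$ in each $L^p_k$. Moreover,
$$\bar\partial_0^*a=0,\qquad\Pi a=\alpha,\qquad\sup|a|<\kappa/4.\tag{2.2}$$

Set $\Psi(\alpha)=\Pi(a\wedge a)$. By the Hodge decomposition, $\tau=\bar\partial_0a+a\wedge a$ satisfies $\tau=\Psi(\alpha)+Q(\tau\wedge a-a\wedge\tau)$, so that $\sup|\tau-\Psi(\alpha)|\le\frac12\sup|\tau|$. Thus $\bar\partial_a$ is integrable exactly when $\Psi(\alpha)=0$, and then $E_\alpha=(E,\bar\partial_a)$.

This is Kuranishi's construction [Kur], and it gives the same family as [BS]. There $a$ is the small form $\alpha+\bar\partial_0^*\beta$ with $\bar\partial_0^*(\bar\partial_0a+a\wedge a)=0$, and applying $G$ to this equation gives (2.1).

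A subbundle $S\subset E$ is *parallel* if $d_0$ preserves it, or equivalently if its orthogonal projection $P$ lies in $H^{0,0}$. For any $\mathrm{End}\,E$-valued form $b$, call $S$ *$b$-invariant* if it is parallel and $(1-P)bP=0$.

**Lemma 2.1.** *Let $\alpha\in\mathcal N$.*

1. *A subbundle is $\alpha$-invariant if and only if it is $a(\alpha)$-invariant.*
2. *If $\gamma\in\Gamma$ and $\gamma\alpha\gamma^{-1}\in\mathcal N$, then $a(\gamma\alpha\gamma^{-1})=\gamma a(\alpha)\gamma^{-1}$ and $\Psi(\gamma\alpha\gamma^{-1})=\gamma\Psi(\alpha)\gamma^{-1}$.*

**Proof:** For a projection $P\in H^{0,0}$, the linear condition $(1-P)bP=0$ is preserved by wedge products, by $Q$, by $\Pi$ and by uniform limits. It therefore passes from $\alpha$ through the iteration to $a(\alpha)$, and from $a(\alpha)$ back to $\alpha=\Pi a(\alpha)$. Similarly, conjugating $\alpha$ by $\gamma$ conjugates every iterate, and hence also $a$ and $\Psi$. ∎

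## §3. Subsheaves near a polystable bundle.

The following estimate contains all the analysis. It compares the amount by which a subsheaf fails to destabilise with the amount by which it fails to be parallel.

**Proposition 3.1.** *Let $a$ be a smooth $\mathrm{End}\,E$-valued $(0,1)$-form such that $\bar\partial_0^*a=0$ and $\bar\partial_a$ is integrable. Let $\mathcal S$ be a non-zero saturated subsheaf of $(E,\bar\partial_a)$ with projection $P$, and put $\delta=2\pi\,\mathrm{rk}(\mathcal S)\big(\mu(E)-\mu(\mathcal S)\big)$. Then*
$$\Big|\,\delta-\|\bar\partial_0P\|^2\Big|\le\frac{4\sup|a|}{\kappa}\,\|\bar\partial_0P\|^2 .$$

**Proof:** Let $b=Pa(1-P)$ and $c=(1-P)aP$ be the off-diagonal blocks of $a$. Pointwise,
$$\sum\nolimits_j\mathrm{tr}\big(P[a_j,a_j^*]\big)=|Pa|^2-|aP|^2=|b|^2-|c|^2,$$
so (1.2) and (1.3) give
$$\delta=\|\bar\partial_aP\|^2+\|c\|^2-\|b\|^2 .$$
Since $[a,P]=c-b$, we have $\bar\partial_aP-c=\bar\partial_0P-b$. The forms $\bar\partial_aP$ and $c$ are pointwise orthogonal, because $(1-P)\bar\partial_aP=0$. Therefore
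$$\delta=\|\bar\partial_0P-b\|^2-\|b\|^2=\|\bar\partial_0P\|^2-2\,\mathrm{Re}\,\langle\bar\partial_0P,b\rangle.\tag{3.1}$$

Let $P_0=\Pi P$, a parallel self-adjoint endomorphism. If $t$ is an eigenvalue of $P_0$ with spectral projection $e\in H^{0,0}$, then $t\|e\|^2=\langle P,e\rangle=\|Pe\|^2$. Hence $0\le P_0\le1$.

Put $b_0=P_0a(1-P_0)$. Then $\bar\partial_0^*b_0=P_0(\bar\partial_0^*a)(1-P_0)=0$, so $\langle\bar\partial_0P,b_0\rangle=0$. Also
$$b-b_0=(P-P_0)\,a\,(1-P)-P_0\,a\,(P-P_0),$$
so $|b-b_0|\le2|a|\,|P-P_0|$. By (1.1),
$$|\langle\bar\partial_0P,b\rangle|=|\langle\bar\partial_0P,b-b_0\rangle|\le2\sup|a|\;\|\bar\partial_0P\|\,\|P-P_0\|\le\frac{2\sup|a|}{\kappa}\,\|\bar\partial_0P\|^2 .$$
Together with (3.1), this proves the proposition. ∎

**Proof of Theorem 2:** Apply the proposition to $a=a(\alpha)$. By (2.2), $\delta\ge0$, with equality if and only if $\bar\partial_0P=0$. In particular $E_\alpha$ is semistable.

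Suppose that $\delta=0$. Then $P=P_0$ almost everywhere by (1.1), so $P$ extends to the projection onto a parallel subbundle $S$ over all of $X$. The equation $(1-P)\bar\partial_aP=0$ becomes $(1-P)aP=0$. Thus $S$ is a holomorphic subbundle of $E_\alpha$, and it is $\alpha$-invariant by Lemma 2.1. Two saturated subsheaves that agree outside a proper analytic subset are equal, so $\mathcal S$ is the sheaf of sections of $S$.

Conversely, a non-zero $\alpha$-invariant subbundle is $a$-invariant by Lemma 2.1, hence holomorphic in $E_\alpha$. It has $\bar\partial_0P=0$, and so $\delta=0$. ∎

## §4. Closed orbits and polystability.

Sums and intersections of $\alpha$-invariant subbundles are again $\alpha$-invariant subbundles, since parallel transport keeps their ranks constant. So is the kernel of any $s\in H^{0,0}$ satisfying $s\alpha=\alpha's$ for some $\alpha'$. Call an $\alpha$-invariant subbundle *minimal* if it is non-zero and contains no other non-zero one. Direct sums below need not be orthogonal.

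**Proposition 4.1.** *A form $\alpha\in H^{0,1}$ is polystable if and only if $E$ is a direct sum of minimal $\alpha$-invariant subbundles. It is stable if and only if $E$ itself is minimal.*

**Proof:** Take a maximal chain $0=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=E$ of $\alpha$-invariant subbundles. Let $e_k\in H^{0,0}$ be the orthogonal projection onto $T_k=S_k\cap S_{k-1}^\perp$, and let $\gamma_t=\sum t^{-k}e_k\in\Gamma$ for $t>0$. Since $e_k\alpha e_l=0$ for $k>l$,
$$\gamma_t\alpha\gamma_t^{-1}=\sum_{k\le l}t^{\,l-k}e_k\alpha e_l\;\longrightarrow\;\alpha^{\rm gr}:=\sum_ke_k\alpha e_k\qquad\text{as }t\to0.\tag{4.1}$$
Each $T_k$ is minimal for $\alpha^{\rm gr}$, because if $T\subset T_k$ is $\alpha^{\rm gr}$-invariant then $S_{k-1}\oplus T$ is $\alpha$-invariant. If the orbit of $\alpha$ is closed, then $\alpha=\gamma\alpha^{\rm gr}\gamma^{-1}$ for some $\gamma\in\Gamma$, and $E=\bigoplus\gamma T_k$ is a decomposition of the required kind.

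Conversely, suppose that $E$ is a direct sum of minimal $\alpha$-invariant subbundles. Then every $\alpha$-invariant $K$ has an $\alpha$-invariant complement. Indeed, let $L$ be a sum of some of the summands, maximal subject to $K\cap L=0$. Every summand meets $K\oplus L$ non-trivially, and so is contained in it.

Now let $\alpha_\nu\to\alpha'$, with each $\alpha_\nu$ in the orbit of $\alpha$. The vector space $W_\nu=\{s\in H^{0,0}: s\alpha=\alpha_\nu s\}$ contains invertible elements. Choose $s_\nu$ to maximise $|\det s|$ on its unit sphere. If $g\in\Gamma$ commutes with $\alpha$ and $\det g=1$, then $s_\nu g$ lies in $W_\nu$ and has the same non-zero determinant as $s_\nu$. Maximality therefore gives $\|s_\nu g\|\ge1$. A subsequence of $(s_\nu)$ converges to some $s\in H^{0,0}$ with
$$s\alpha=\alpha's,\qquad\|s\|=1,\qquad\|sg\|\ge1\ \text{ for every such }g.$$
Suppose that $K=\ker s$ is non-zero, and let $L$ be an $\alpha$-invariant complement. Let $g$ act by $\frac12$ on $L$ and by $2^{\mathrm{rk}\,L/\mathrm{rk}\,K}$ on $K$. Then $g$ is parallel, commutes with $\alpha$ and has determinant $1$, but $sg=\frac12s$. This contradiction shows that $s\in\Gamma$. Hence $\alpha'=s\alpha s^{-1}$, and the orbit is closed.

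It remains to treat stability. If $E$ is minimal, the orbit is closed. If moreover $\gamma\in\Gamma$ fixes $\alpha$ and has eigenvalue $z$, then $\ker(\gamma-z)$ is non-zero and $\alpha$-invariant, so $\gamma=z\,1$. Thus $\alpha$ is stable. If the orbit is closed but $E$ is not minimal, there are at least two summands. Scaling them independently fixes $\alpha$, so $\alpha$ is not stable. ∎

**Proof of Theorem 1:** By Theorem 2, $E_\alpha$ is semistable and its saturated subsheaves of slope $\mu(E)$ are the non-zero $\alpha$-invariant subbundles. A saturated subsheaf of such a subbundle $S$ is also saturated in $E_\alpha$, so $S$ is stable exactly when it is minimal. Therefore $E_\alpha$ is stable exactly when $E$ is minimal. Likewise, $E_\alpha$ is a direct sum of stable bundles of slope $\mu(E)$ exactly when $E$ is a direct sum of minimal $\alpha$-invariant subbundles. Proposition 4.1 completes the proof. ∎

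The same argument identifies the graded object, recovering [BS, Theorem 4].

**Corollary 4.2.** *If $\alpha\in\Psi^{-1}(0)$ and $\bar\alpha\in\mathcal N$ is a polystable point in the closure of its orbit, then $E_{\bar\alpha}\cong\mathrm{Gr}(E_\alpha)$.*

**Proof:** The blocks in (4.1) are mutually orthogonal, so $\alpha^{\rm gr}$ lies in $\mathcal N$, as does $\gamma_t\alpha\gamma_t^{-1}$ for $0<t\le1$. Lemma 2.1 and continuity give $a(\alpha^{\rm gr})=\sum e_k\,a(\alpha)\,e_k$. Hence $E_{\alpha^{\rm gr}}\cong\bigoplus S_k/S_{k-1}$. The summands are minimal for $\alpha^{\rm gr}$, and so stable of slope $\mu(E)$. This bundle is therefore $\mathrm{Gr}(E_\alpha)$. The orbit of $\alpha^{\rm gr}$ is closed, and an orbit closure in a representation of the reductive group $\Gamma$ contains only one closed orbit [MFK]. So $\bar\alpha$ is conjugate to $\alpha^{\rm gr}$, and Lemma 2.1 applies. ∎

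## §5. Non-integrable deformations.

The method of [BS] also produces connections of constant central curvature, even when $\Psi(\alpha)\ne0$. This supplement recovers that result. The reduction to finite dimensions is the usual one, as in [Sz] and [BS]. The remaining equation is solved in the manner of [KN], by minimising over the orbit a function close to $\|\alpha\|^2$, built here from Donaldson's functional [Do].

**Theorem 5.1.** *There is an $\epsilon>0$, depending only on $d_0$, with the following property. If $\alpha\in H^{0,1}$ is polystable and $\|\alpha\|<\epsilon$, then for some smooth automorphism $g$ of $E$, the unitary connection with $(0,1)$-part $g\circ\bar\partial_{a(\alpha)}\circ g^{-1}$ satisfies $i\Lambda F=\lambda\,1$.*

Let $a\in L^p_1$ satisfy $\bar\partial_0^*a=0$, and let $h\in L^p_2$ be a positive self-adjoint endomorphism. Put $\partial_{a,h}=h^{-1}\circ(\partial_0-a^*)\circ h$. The connection $d_{a,h}=\partial_{a,h}+\bar\partial_a$ is unitary for the metric defined by $h$. Set
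$$\Phi=i\Lambda F(d_{a,h})-\lambda\,1,\qquad N(a,h)=\Phi h^{-1},$$
$$M(a,h)=\|a\|^2+\int_0^1\big\langle N(a,1+t(h-1)),\,h-1\big\rangle\,dt .$$
Then $N$ is a smooth map into the self-adjoint endomorphisms of class $L^p$. If $N(a,h)=0$, then $g=h^{1/2}$ solves the equation of the theorem for $a$.

**Lemma 5.2.** *The $L^2$-gradient of $h\mapsto M(a,h)$ is $N(a,h)$, and $M(\gamma a\gamma^{-1},h)=M(a,\gamma^*h\gamma)$ for all $\gamma\in\Gamma$.*

**Proof:** For self-adjoint $v,w$, put $\zeta=h^{-1}v$, $\eta=h^{-1}w$ and $D=i\Lambda\bar\partial_a\partial_{a,h}$. As $h$ varies in the direction $v$, the derivative of $\Phi$ is $D\zeta$. That of $\langle N,w\rangle$ is therefore $\int\mathrm{tr}\big((D\zeta)\eta-\Phi\zeta\eta\big)dV$. This is symmetric in $v$ and $w$, since Stokes' theorem gives
$$\int\mathrm{tr}\big((D\zeta)\eta-(D\eta)\zeta\big)dV=\int\mathrm{tr}\Big(\big(i\Lambda(\bar\partial_a\partial_{a,h}+\partial_{a,h}\bar\partial_a)\zeta\big)\eta\Big)dV=\int\mathrm{tr}\big([\Phi,\zeta]\eta\big)dV .$$
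The positive endomorphisms form a convex set, so the first claim follows from the Poincaré lemma.

Next, $d_{\gamma a\gamma^{-1},h}=\gamma\circ d_{a,\gamma^*h\gamma}\circ\gamma^{-1}$, whence $N(\gamma a\gamma^{-1},h)=\gamma N(a,\gamma^*h\gamma)\gamma^*$. The two sides of the second claim thus have the same gradient in $h$, and it suffices to compare them at $h=1$. For positive $k\in H^{0,0}$, the calculation of (1.2) gives $N(a,k)=\sum[a_j,k^{-1}a_j^*k]\,k^{-1}$. Consequently
$$M(a,k)=\int\sum\nolimits_j\mathrm{tr}(a_j^*k\,a_jk^{-1})\,dV,$$
because both sides equal $\|a\|^2$ at $k=1$ and have derivative $\langle N(a,k),\dot k\rangle$. For $k=\gamma^*\gamma$, the right side is $\|\gamma a\gamma^{-1}\|^2=M(\gamma a\gamma^{-1},1)$. ∎

**Proof of Theorem 5.1:** The derivative of $N$ in $h$ at $(0,1)$ is $\partial_0^*\partial_0=\frac12d_0^*d_0$. On self-adjoint endomorphisms orthogonal to $H^{0,0}$, this is an isomorphism from $L^p_2$ to $L^p$. For small $\alpha$, the implicit function theorem gives a self-adjoint $u(\alpha)\perp H^{0,0}$, smooth in $\alpha$ and vanishing at $0$, such that
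$$N\big(a(\alpha),1+u(\alpha)\big)\in H^{0,0}.$$
By (1.2), $N(a(\alpha),1)=O(\|\alpha\|^2)$, so $u(\alpha)=O(\|\alpha\|^2)$. Also $a(\alpha)-\alpha$ is $O(\|\alpha\|^2)$ and orthogonal to $\alpha$. Hence
$$f(\alpha):=M\big(a(\alpha),1+u(\alpha)\big)=\|\alpha\|^2+O(\|\alpha\|^4).$$
Choose $\epsilon$ so that $f$ is defined and $\frac12\|\alpha\|^2\le f(\alpha)\le2\|\alpha\|^2$ on the closed ball $B\subset\mathcal N$ of radius $2\epsilon$.

Let $\alpha$ be polystable with $\|\alpha\|<\epsilon$. Its orbit meets $B$ in a compact set, on which $f$ attains a minimum. The minimum lies in the interior of $B$, since $f(\alpha)<2\epsilon^2$ while $f\ge2\epsilon^2$ on $\partial B$. By Lemma 2.1, we may replace $\alpha$ by the minimising point.

Write $a=a(\alpha)$, $u=u(\alpha)$ and $\xi=N(a,1+u)\in H^{0,0}$, and put $\alpha_t=e^{t\xi}\alpha e^{-t\xi}$. For small real $t$, Lemmas 2.1 and 5.2 give $f(\alpha_t)=M\big(a,\,e^{t\xi}(1+u(\alpha_t))e^{t\xi}\big)$. Differentiating at $t=0$,
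$$0=\langle\xi,\;2\xi+\xi u+u\xi+\dot u\rangle=2\|\xi\|^2,$$
because $\xi$ and $\xi^2$ lie in $H^{0,0}$ while $u$ and $\dot u$ are orthogonal to it. So $N(a,1+u)=0$, and $u$ is smooth by elliptic regularity. ∎

## §6. Conclusion.

**1.** The other three theorems stated in the introduction of [BS] have been obtained along the way. Their Theorem 1 (equivariance of $\Psi$) is part of Lemma 2.1, their Theorem 2 (semistability, with destabilising subsheaves being subbundles) is contained in Theorem 2 above, and their Theorem 4 is Corollary 4.2.

**2.** Once the Kuranishi family is constructed, the only smallness condition used for Theorems 1 and 2 is $\sup|a|<\kappa/4$. For Theorem 2 this has the correct order of magnitude. Let $E_0$ be the trivial bundle of rank two on a flat elliptic curve, and let $\chi\colon X\to U(1)$ be a character with eigenvalue $\kappa^2$. The harmonic form $a=\mathrm{diag}(\frac12,-\frac12)\,\chi^{-1}\bar\partial\chi$ has $|a|=\kappa/\sqrt2$. The graph of multiplication by $\chi$ is then a holomorphic subbundle of $(E,\bar\partial_a)$ of degree zero that is not parallel.
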